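\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[totalwidth=420pt,totalheight=625pt]{geometry}

\newcommand{\FFF}{\mathcal{F}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\Dres}{D^{\mathrm{res}}}
\newcommand{\Dcon}{D^{\mathrm{con}}}
\newcommand{\Dstd}{D^{\mathrm{std}}}
\newcommand{\var}{\mathit{var}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Ppoly}{\mathrm{P/poly}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\begin{document}

\title{Long-Distance Consensus with Resolution-Path Dependencies Is Sound,\\
but Extracting Strategies Is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Search-based solvers prove a quantified Boolean formula (QBF) true by deriving
terms. Such derivations can be shortened by long-distance steps and by
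dependency schemes, but it has been open whether long-distance steps on terms
are compatible with the resolution-path dependency scheme. We prove that the
combination is sound. We then show that winning strategies can be extracted
from these proofs in polynomial time if and only if $\PP=\NP$, and that this
holds even without long-distance steps. For refutations, by contrast,
polynomial-time extraction is known. Finally, we show that a less general
scheme, which still refines the standard scheme, admits polynomial-time
extraction, at the price of exponentially longer proofs.
\end{abstract}

\section{Introduction}

Evaluating quantified Boolean formulas (QBFs) is PSPACE-complete~\cite{SM73},
so the answer of a solver is hard to check unless it comes with a proof.
Search-based solvers justify the answer ``false'' by deriving the empty clause
in Q-resolution~\cite{KKF95}, and the answer ``true'' by deriving the empty
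term in Q-consensus, also called term resolution~\cite{GNT06}. Both calculi can
be strengthened by \emph{long-distance} steps, which merge complementary
literals~\cite{ZM02,BJ12}, and by \emph{dependency schemes}, which find pairs
of variables whose order in the prefix can be ignored~\cite{SS09,LB10}. It is
not evident that the two can be used together. Consider the formula
\[
\exists e\,\exists x\,\exists y\,\forall u\,\forall w\;
(e\vee x\vee u)\wedge(e\vee\neg x\vee\neg u)\wedge
(\neg e\vee y\vee\neg w)\wedge(\neg e\vee\neg y\vee w).
\]
It is false, since the universal player can answer with $u:=x$ and
$w:=\neg y$. Accordingly, $u$ depends only on $x$, and $w$ only on $y$. In a
long-distance derivation, a merged existential literal stands for a function of
universal variables that do not depend on it. But the functions $x:=w$, $y:=u$,
and $e:=(u\leftrightarrow w)$ are all of this kind, and they satisfy the
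matrix. So the usual reading of merged literals cannot justify the combination.
A related effect makes long-distance resolution unsound for dependency
QBFs~\cite{BBCSS19}.

The \emph{resolution-path} dependencies of Van Gelder~\cite{VG11} refine the
standard dependencies of Samer and Szeider~\cite{SS09}. Slivovsky and
Szeider~\cite{SS12} showed that they form a tractable dependency scheme. Their
use in refutations is by now well understood. The reflexive version of the
scheme is sound for Q-resolution~\cite{SS16} and can shorten refutations
exponentially~\cite{BB17}. Peitl, Slivovsky, and Szeider~\cite{PSS19} proved
that it remains sound with long-distance steps, and that a winning strategy can
be extracted from a refutation in polynomial time. Chew and Peitl~\cite{CP26}
extended this to a stronger scheme.

Much less is known about true formulas. The two cases are not symmetric,
because dependencies are computed from the clauses of the matrix, whereas a
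consensus proof starts from arbitrary terms that satisfy it. Without
long-distance steps, consensus is sound for resolution-path
dependencies~\cite{SS16}. With them, soundness was not known for any
nontrivial scheme (see~\cite{CM25}) until Choudhury, Mahajan, and
Slivovsky~\cite{CMS26} recently proved it for the standard scheme. To our
knowledge, the case of resolution paths has remained open, as has the
complexity of strategy extraction even without long-distance steps.

We answer both questions. Long-distance consensus is sound for resolution-path
dependencies (Theorem~\ref{thm:sound}), so both answers of a solver can rest on
long-distance derivations that use the reflexive resolution-path scheme.
Strategy extraction, however, is possible in polynomial time if and only if
$\PP=\NP$ (Theorem~\ref{thm:extract}). In fact, there are formulas with short
proofs, free of long-distance steps, for which every winning strategy computes
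3SAT. Unless $\NP\subseteq\Ppoly$, these formulas have neither small Skolem
circuits nor short proofs in the certification format QRAT. If resolution paths
are replaced by plain connectivity, extraction takes polynomial time
(Theorem~\ref{thm:con}), but proofs can become exponentially longer
(Theorem~\ref{thm:sep}).

Our starting point is round-based strategy extraction~\cite{GVB11,ELW13}, which
maintains a proof of the current position of the evaluation game. We will see
that with resolution paths such a proof may have to be exponentially long. We
therefore maintain short proofs of all subformulas of a certain kind, and
update them by an argument modeled on feasible
interpolation~\cite{Kra97,Pud97,BCMS17}. The closest earlier hardness result we
know of is due to Chew and Clymo~\cite{CC20}. It concerns QRAT refutations and
relies on universal expansion.

\section{Preliminaries}

\subsection{Quantified Boolean Formulas}

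For a variable $x$ we put $x^1=x$ and $x^0=\neg x$. The complement of a literal
$\ell$ is $\ol{\ell}$, and its variable is $\var(\ell)$. \emph{Clauses} and
\emph{terms} are sets of literals, read disjunctively and conjunctively,
respectively. A \emph{CNF formula} is a set of clauses, none of which contains
complementary literals. For a CNF formula $K$, we obtain $K[x=b]$ by deleting
the clauses that contain $x^b$ and removing $x^{1-b}$ from the others. The
notation $K[\tau]$ for a partial assignment $\tau$ is analogous.

A \emph{QCNF formula} $\FFF$ consists of a quantifier prefix and a CNF formula
$F$, its \emph{matrix}. All variables of $F$ are quantified, and we allow
quantified variables that do not occur in $F$. We write $x<y$ if $x$ is to the
left of $y$ in the prefix. In the \emph{evaluation game}, an existential and a
universal player assign their variables from left to right, and the existential
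player wins if the matrix is satisfied. The formula is \emph{true} if the
existential player has a winning strategy. Such a strategy is described by a
\emph{model}, which gives each existential variable as a function of the
universal variables to its left.

If $\tau$ assigns an initial segment of the prefix, we call $G=F[\tau]$ a
\emph{position}, and the first variable not assigned by $\tau$ its \emph{next
variable}. Let $x$ be this variable and let $K\subseteq G[x=b]$. A \emph{lift}
of $K$ is a set $L\subseteq G$ obtained by choosing, for each $C\in K$, one of
the clauses $C$ and $C\cup\{x^{1-b}\}$ that belongs to $G$. Note that
$L[x=b]=K$.

\subsection{Q-Consensus}

Fix a prefix and a set $D$ of pairs $(e,u)$ with $e$ existential, $u$
universal, and $e<u$. We read $(e,u)\in D$ as ``$u$ may depend on $e$.''

\begin{definition}[$D$-proof]
A \emph{$D$-derivation} from a CNF formula $K$ is a sequence of terms, each
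obtained by one of the following rules.
\begin{enumerate}
\item \emph{Initial term.} Derive a term that has no complementary literals and
  meets (that is, shares a literal with) every clause of $K$.
\item \emph{Reduction.} From $T$ derive $T\setminus\{\ell\}$, where $\ell$ is
  existential and no variable $u$ of $T$ satisfies $(\var(\ell),u)\in D$.
\item \emph{Resolution.} From $T_1\ni w$ and $T_2\ni\ol{w}$, where $w$ is
  universal, derive $(T_1\setminus\{w\})\cup(T_2\setminus\{\ol{w}\})$. This
  term must not contain complementary universal literals. Moreover,
  $(\var(\ell),\var(w))\notin D$ must hold for every existential literal
  $\ell\in T_1$ with $\ol{\ell}\in T_2$. We say that $\var(\ell)$ is
  \emph{merged} in this case.
\end{enumerate}
A \emph{$D$-proof} of $K$ is a $D$-derivation from $K$ that contains the empty
term. Its \emph{length} is the number of its terms.
\end{definition}

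No derived term contains complementary universal literals. A $D$-proof of $K$
is a $D$-proof of every subset of $K$, and a $D'$-proof for every
$D'\subseteq D$.

The side conditions of the rules survive when premises are replaced by subsets.
So if subsets of the premises of a step have been derived from some formula
$K'$, we can \emph{replay} the step and derive a subset of its conclusion from
$K'$, adding at most one term. For a reduction, we remove $\ell$ if it is still
present. For a resolution step with subsets $T_1'\subseteq T_1$ and
$T_2'\subseteq T_2$, we take $T_1'$ if $w\notin T_1'$, we take $T_2'$ if
$\ol{w}\notin T_2'$, and otherwise we resolve.

\section{Dependency Schemes}

Consensus proofs only consult the dependencies of universal variables on
existential ones, so we define only this half of each scheme. Let $\FFF$ be a
QCNF formula with matrix $F$. For an existential variable $e$, let $X_e$ be the
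set of existential variables to the right of $e$. In the following definitions,
$u$ is a universal variable with $e<u$.

\begin{definition}[Resolution-path scheme~\cite{VG11,SS12}]
An \emph{$X$-resolution path} from $\ell_1$ to $\ell_k'$ is a sequence
$\ell_1,C_1,\ell_1',\dots,\ell_k,C_k,\ell_k'$. Here each $C_i$ is a clause of
$F$, the literals $\ell_i,\ell_i'\in C_i$ have different variables, and for
$i<k$ we have $\ell_{i+1}=\ol{\ell_i'}$ and $\var(\ell_i')\in X$. We say that
the path \emph{enters} $C_i$ through $\ell_i$. We let $(e,u)\in\Dres_\FFF$ if,
for some literal $w$ of $u$, there are $X_e$-resolution paths from $e$ to $w$
and from $\neg e$ to $\ol{w}$.
\end{definition}

On these pairs, $\Dres$ coincides with the reflexive resolution-path scheme
$D^{\mathrm{rrs}}$ of~\cite{SS16}. The relation $\Dres_\FFF$ can be computed in
polynomial time~\cite{SS12}.

\begin{definition}[Standard and connectivity schemes]
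Two clauses are \emph{$X$-connected} if they are the ends of a sequence of one
or more clauses of $F$ in which consecutive clauses share a variable of $X$. We
let $(e,u)\in\Dstd_\FFF$ if a clause in which $e$ occurs is $X_e$-connected to
a clause in which $u$ occurs. We let $(e,u)\in\Dcon_\FFF$ if, for some literal
$w$ of $u$, a clause containing the literal $e$ is $X_e$-connected to a clause
containing $w$, and a clause containing $\neg e$ is $X_e$-connected to a clause
containing $\ol{w}$.
\end{definition}

Here $\Dstd$ is the standard scheme~\cite{SS09}, and $\Dcon$ follows the
pattern of Van Gelder's quadrangle dependencies~\cite{VG11}. Clearly
$\Dres_\FFF\subseteq\Dcon_\FFF\subseteq\Dstd_\FFF$.

For a scheme $D$, an \emph{LDQ($D$)-consensus proof} of $\FFF$ is a
$D_\FFF$-proof of $F$. It is a \emph{Q($D$)-consensus proof} if no variable is
merged. Every true formula has proofs of both kinds, because they include
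ordinary Q-consensus proofs~\cite{GNT06}. A proof system \emph{admits
polynomial-time strategy extraction} if Boolean circuits for a model can be
computed in polynomial time from a formula and its proof. It is equivalent to
ask for a polynomial-time algorithm that computes the next move of a winning
strategy from the formula, the proof, and the moves made so far.

\section{Soundness of Long-Distance Consensus}

In this section, we show how the existential player can use a proof to win the
evaluation game. The first two lemmas hold for an arbitrary relation $D$, which
is not recomputed when variables are assigned. The first one is the familiar
closure under universal moves (cf.~\cite{ELW13}).

\begin{lemma}\label{lem:restrict}
Let $u$ be universal and $b\in\{0,1\}$. From a $D$-proof of $K$ of length $N$,
one can compute in polynomial time a $D$-proof of $K[u=b]$ of length at
most~$N$.
\end{lemma}
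\begin{proof}
For each term $T$ of the proof with $u^{1-b}\notin T$, we derive from $K[u=b]$
a subset of $T$ in which $u$ does not occur. If $T$ is initial, then
$T\setminus\{u^b\}$ is initial for $K[u=b]$. If $T$ is a resolvent on $u$, the
premise containing $u^b$ does not contain $u^{1-b}$, and we reuse its subset.
In every other case, no premise contains $u^{1-b}$, and we replay the step.
\end{proof}

The next lemma deals with existential moves. Its conclusion concerns two chosen
subformulas, and not all of $K[e=0]$ or $K[e=1]$.

\begin{lemma}[Splitting]\label{lem:split}
Let $e$ be existential, and let $K_0\subseteq K[e=0]$ and
$K_1\subseteq K[e=1]$. Suppose that $(e,\var(w))\in D$ for every universal
literal $w$ such that $w$ occurs in $K_0$ and $\ol{w}$ occurs in $K_1$. From a
$D$-proof of $K$ of length $N$, one can compute in polynomial time a value $b$
and a $D$-proof of $K_b$ of length at most $N$.
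\end{lemma}
\begin{proof}
Call a term \emph{free} if it has no variable $u$ with $(e,u)\in D$. We go
through the proof and assign to each term $T$ up to two \emph{parts} $T^{(0)}$
and $T^{(1)}$, so that the following conditions hold for $b\in\{0,1\}$.
\begin{enumerate}
\item[(i)] If $T^{(b)}$ is defined, then it is a subset of $T$, it is derived
  from $K_b$, and all of its literals occur in $K_b$.
\item[(ii)] If $T^{(b)}$ is undefined, then $T^{(1-b)}$ is defined, and
  moreover $e^{1-b}\in T$ or $T^{(1-b)}$ is free.
\end{enumerate}
Each $T$ adds at most one term to the derivation from $K_b$. The empty term has
a part by (ii), and this part is empty by (i). The lemma then follows.

Let $T$ be initial. If $e^{1-b}\notin T$, then $T$ meets every clause of $K_b$,
and we let $T^{(b)}$ consist of the literals of $T$ that occur in $K_b$.
Otherwise $T^{(b)}$ is undefined. Condition (ii) holds because $T$ does not
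contain both $e$ and $\neg e$.

Let $T=T_1\setminus\{\ell\}$ be obtained by reduction. We put
$T^{(b)}=T_1^{(b)}\setminus\{\ell\}$ whenever $T_1^{(b)}$ is defined. If
$\var(\ell)\neq e$, then (ii) is inherited from $T_1$. If $\var(\ell)=e$, then
$T_1$ is free, and so are the parts of $T$.

Let $T$ be the resolvent of $T_1\ni w$ and $T_2\ni\ol{w}$. The
\emph{$b$-candidates} are
\begin{itemize}
\item $T_1^{(b)}$, if it is defined and does not contain $w$;
\item $T_2^{(b)}$, if it is defined and does not contain $\ol{w}$;
\item the resolvent of $T_1^{(b)}$ and $T_2^{(b)}$, if both are defined and
  contain $w$ and $\ol{w}$, respectively.
\end{itemize}
There is a $b$-candidate whenever $T_1^{(b)}$ and $T_2^{(b)}$ are both defined.
We let $T^{(b)}$ be a $b$-candidate if there is one, preferring a free
candidate. Condition (i) is clear. For (ii), suppose that $T^{(b)}$ is
undefined, and put $a=1-b$. By symmetry we may assume that $T_1^{(b)}$ is
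undefined, so $T_1^{(a)}$ is defined. Note that $T$ contains every existential
literal of its premises. There are three cases.

(a) $T_2^{(b)}$ is undefined. Then $T_2^{(a)}$ is defined, so there is an
$a$-candidate. If $e^a\notin T$, then $T_1^{(a)}$ and $T_2^{(a)}$ are both free
by (ii), and so is every $a$-candidate.

(b) $w\notin T_1^{(a)}$. Then $T_1^{(a)}$ is an $a$-candidate. If
$e^a\notin T$, it is free by (ii).

(c) $T_2^{(b)}$ is defined and $w\in T_1^{(a)}$. Since $T_2^{(b)}$ is not a
candidate, it contains $\ol{w}$. By (i), $w$ occurs in $K_a$ and $\ol{w}$
occurs in $K_b$, so $(e,\var(w))\in D$. Hence neither $T_1^{(a)}$ nor
$T_2^{(b)}$ is free. By (ii) we have $e^a\in T_1$, and thus $e^a\in T$. If
$T_2^{(a)}$ were undefined, (ii) would give $e^b\in T_2$, and the step would
merge $e$ although $(e,\var(w))\in D$. So $T_2^{(a)}$ is defined, and there is
an $a$-candidate.
\end{proof}

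We now single out the subformulas to which Lemma~\ref{lem:split} will be
applied.

\begin{definition}[Linked]
A \emph{link} from $C_0$ to $C_k$ in a CNF formula $K$ is a sequence
$C_0,\ell_1,C_1,\dots,\ell_k,C_k$ with $k\geq0$. Here the $C_i$ are clauses of
$K$, and the $\ell_i$ are existential literals with $\ell_i\in C_{i-1}$,
$\ol{\ell_i}\in C_i$, and $\var(\ell_i)\neq\var(\ell_{i+1})$. We call $K$
\emph{linked} if there is a link from each of its clauses to each other one.
\end{definition}

A link can be reversed by complementing its literals. A link in
$K\subseteq G[x=b]$ yields a link with the same literals in any lift of $K$. In
particular, lifts of linked formulas are linked.

\begin{lemma}\label{lem:join}
Let $G$ be a position of $\FFF$ whose next variable $e$ is existential. For
$b\in\{0,1\}$, let $K_b\subseteq G[e=b]$ be linked, and let $L_b$ be a lift of
$K_b$ that has a clause $E_b$ containing $e^{1-b}$. Then $L_0\cup L_1$ is
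linked. Moreover, $(e,\var(w))\in\Dres_\FFF$ for every universal literal $w$
such that $w$ occurs in $K_0$ and $\ol{w}$ occurs in $K_1$.
\end{lemma}
\begin{proof}
Any two clauses of $L_b$ are joined by a link that comes from $K_b$ and
therefore uses only variables of $X_e$. For $C\in L_0$ and $C'\in L_1$, take
such a link from $C$ to $E_0$, continue with the literal $e$ to $E_1$, and
append such a link from $E_1$ to $C'$. The result is a link from $C$ to $C'$.
This proves the first claim.

For the second, take such a link $E_0=C_0,\ell_1,\dots,\ell_k,C_k$ in $L_0$
with $w\in C_k$. Each $C_i$ is a subset of a clause $C_i'$ of the matrix $F$.
Hence
\[
e,C_0',\ell_1,\ \ol{\ell_1},C_1',\ell_2,\ \dots,\ \ol{\ell_k},C_k',w
\]
is an $X_e$-resolution path in $\FFF$. In the same way, $L_1$ yields a path
from $\neg e$ to $\ol{w}$. Finally, $e<\var(w)$ because $\var(w)$ is still
unassigned.
\end{proof}

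\begin{definition}[Safe]
A position $G$ of $\FFF$ is \emph{$N$-safe} if every linked subset of $G$ has a
$\Dres_\FFF$-proof of length at most $N$.
\end{definition}

\begin{proposition}\label{prop:safe}
Let $G$ be an $N$-safe position with next variable $x$. If $x$ is universal,
then both $G[x=0]$ and $G[x=1]$ are $N$-safe. If $x$ is existential, then at
least one of them is.
\end{proposition}
\begin{proof}
Call a $\Dres_\FFF$-proof \emph{short} if its length is at most $N$. Let $x$ be
universal, and let $K\subseteq G[x=b]$ be linked. A lift $L$ of $K$ is linked,
so it has a short proof. By Lemma~\ref{lem:restrict}, so does $L[x=b]=K$.

Let $x$ be existential. Suppose that for both values of $b$ there is a linked
set $K_b\subseteq G[x=b]$ without a short proof. Let $L_b$ be a lift of $K_b$.
It is a linked subset of $G$ and has a short proof. Hence $L_b\neq K_b$, which
means that some clause of $L_b$ contains $x^{1-b}$. By Lemma~\ref{lem:join},
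$K=L_0\cup L_1$ is linked, so it has a short proof. By the same lemma, $K$,
$K_0$, and $K_1$ satisfy the hypothesis of Lemma~\ref{lem:split}. So $K_0$ or
$K_1$ has a short proof, a contradiction.
\end{proof}

\begin{theorem}\label{thm:sound}
Every QCNF formula that has an LDQ($\Dres$)-consensus proof is true.
\end{theorem}
\begin{proof}
Let $N$ be the length of the proof. It is a proof of every subset of the
matrix, so the first position of the game is $N$-safe. By
Proposition~\ref{prop:safe}, the existential player can keep all positions
$N$-safe. The formula $\{\emptyset\}$ is linked and has no proof, since no term
meets the empty clause. So the last position does not contain the empty clause,
and the existential player wins.
\end{proof}

The theorem carries over to every scheme whose relation contains $\Dres_\FFF$.
For $\Dstd$, this is the result of~\cite{CMS26}.

\section{The Complexity of Strategy Extraction}

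The strategy used for Theorem~\ref{thm:sound} refers to exponentially many
subformulas. It can nevertheless be computed within the polynomial hierarchy.

\begin{proposition}\label{prop:upper}
Given a QCNF formula and an LDQ($\Dres$)-consensus proof of it, the moves of a
winning strategy can be computed in polynomial time with a $\Sigma^P_2$ oracle.
\end{proposition}
\begin{proof}
Whether a formula is linked can be decided in polynomial time, by searching the
directed graph on pairs of a clause and the literal through which it is
entered. A proof of length at most $N$ can be checked in time polynomial in $N$
and the size of the formula. So, for $N$ given in unary, $N$-safety is in
$\Pi^P_2$. Let $N$ be the length of the given proof. In a position $G$ whose
next variable $e$ is existential, we play $e=0$ if $G[e=0]$ is $N$-safe, and
$e=1$ otherwise. This wins by the proof of Theorem~\ref{thm:sound}.
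\end{proof}

The rest of this section shows that the oracle cannot be dispensed with unless
$\PP=\NP$.

\subsubsection{Construction.}
Let $\CCC_n$ be the set of all clauses with one to three literals on distinct
variables among $x_1,\dots,x_n$. We write $(j,b)\in c$ for $x_j^b\in c$. Below,
$j$ ranges over $\{1,\dots,n\}$, $b$ over $\{0,1\}$, and $c$ over $\CCC_n$. The
formula $\HHH_n$ has the prefix
\[
\exists(e_{j,b})\;\;\forall(p_c)(y_j)(q_j)\;\;\exists g_1\;\;\forall(z_j)\;\;
\Pi_1\cdots\Pi_n\;\;\forall(t_c)\;\;\exists(a_j)(v_c)(h_c)\,h ,
\]
where parentheses denote the list of all variables of that name, and
\[
\Pi_j\;=\;\exists d_{j,0}\,d_{j,1}\;\;\forall s_{j,0}\,s_{j,1}\;\;
\exists g_{j+1}.
\]
Its matrix consists of the following clauses, for all $j$, $b$, and $c$:
\begin{align}
&e_{j,b}\vee y_j^{1-b}\vee\neg q_j\vee\neg s_{j,1-b} \label{c1}\\
&\textstyle g_1\vee\bigvee_j a_j\vee\bigvee_c v_c \label{c2}\\
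&\neg a_j\vee\neg e_{j,b}\vee z_j^{1-b} \label{c3}\\
&\neg v_c\vee p_c,\qquad \neg v_c\vee z_j^{1-b}\quad\text{if }(j,b)\in c
  \label{c4}\\
&\neg g_j\vee d_{j,0}\vee d_{j,1}\vee g_{j+1} \label{c5}\\
&\neg d_{j,b}\vee\neg s_{j,b}\vee g_{j+1} \label{c6}\\
&\textstyle \neg g_{n+1}\vee\bigvee_j q_j\vee h\vee\bigvee_c h_c \label{c7}\\
&\textstyle \neg h\vee\neg t_c,\qquad \neg h_c\vee t_c,\qquad
  \neg h_c\vee\neg p_c\vee\bigvee_{(j,b)\in c}s_{j,b} \label{c8}
\end{align}

An assignment $\rho$ to the variables $p_c$ encodes the CNF formula
$\Gamma_\rho=\{c:\rho(p_c)=1\}$. Playing $g_1=0$ amounts to claiming that
$\Gamma_\rho$ is unsatisfiable. The universal player then names an assignment
with the $z_j$, and the existential player must point to a falsified clause.
Playing $g_1=1$ amounts to claiming that $\Gamma_\rho$ is satisfiable. The
existential player then names an assignment with the $d_{j,b}$, the universal
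player records it in the $s_{j,b}$, and a clause is challenged with the $t_c$.
The chain \eqref{c5}--\eqref{c6} resembles the formulas of Kleine B\"uning et
al.~\cite{KKF95}. The variables $e_{j,b}$, $y_j$, $q_j$, and $a_j$ serve to
make the proof short.

Let $A$ be obtained from \eqref{c2}--\eqref{c4} by setting $g_1=0$ and all
$e_{j,b}=1$. Let $B$ be obtained from \eqref{c5}--\eqref{c8} by setting $g_1=1$
and all $q_j=0$. We read both under the prefix of $\HHH_n$.

\begin{lemma}\label{lem:models}
If $\Gamma_\rho$ is satisfiable, then $A[\rho]$ is false. If $\Gamma_\rho$ is
unsatisfiable, then $B[\rho]$ is false. Every model of $\HHH_n$ sets all
$e_{j,b}$ to $1$, and in reply to $\rho$ and $y_j=q_j=0$ for all $j$, it sets
$g_1=1$ if and only if $\Gamma_\rho$ is satisfiable.
\end{lemma}
\begin{proof}
Suppose that $\xi$ satisfies $\Gamma_\rho$. The universal player sets
$z_j=\xi(x_j)$. Then \eqref{c3} with $b=\xi(x_j)$ forces $a_j=0$, and
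\eqref{c4} forces $v_c=0$ for all $c$. So \eqref{c2} is falsified.

Suppose that $\Gamma_\rho$ is unsatisfiable. In $\Pi_j$, the universal player
lets $\xi(x_j)$ be the value of $d_{j,1}$, and sets $s_{j,b}=1$ exactly for
$b=\xi(x_j)$. If $g_j=1$, this forces $g_{j+1}=1$: by \eqref{c6} if $d_{j,0}$
or $d_{j,1}$ is true, and by \eqref{c5} otherwise. Hence $g_{n+1}=1$. The
universal player then picks a clause $c\in\Gamma_\rho$ that $\xi$ falsifies,
and makes $t_c$ the only true $t$-variable. Now \eqref{c8} forces $h=0$ and
$h_{c'}=0$ for all $c'$, so \eqref{c7} is falsified.

Finally, a model must set $e_{j,b}=1$, since the other literals of \eqref{c1}
are universal and assigned later. After its move on $g_1$, it must win the game
on $A[\rho]$ if $g_1=0$, and the game on $B[\rho]$ if $g_1=1$.
\end{proof}

\begin{lemma}\label{lem:deps}
In $\Dres_{\HHH_n}$, no variable other than $q_j$ and $s_{j,1-b}$ depends on
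$e_{j,b}$, and no variable $z_j$ depends on $g_1$.
\end{lemma}
\begin{proof}
We allow resolution paths to pass through arbitrary existential variables. Each
clause in \eqref{c5}--\eqref{c8} has exactly one negative existential literal,
and the complements of its positive existential literals occur only in
\eqref{c5}--\eqref{c8}. So a path that enters one of these clauses through its
negative existential literal stays in \eqref{c5}--\eqref{c8}, where no $y$- or
$z$-variable occurs. This applies to all paths from $\neg g_1$ and proves the
second claim.

The literal $e_{j,b}$ occurs in a single clause \eqref{c1}, which has no other
existential literal. So only $y_j$, $q_j$, and $s_{j,1-b}$ can depend on
$e_{j,b}$. It remains to show that no path from $\neg e_{j,b}$ ends in a
literal of $y_j$. Such a path starts in \eqref{c3} and can only continue by
entering \eqref{c2} through $a_j$. From there it can continue through $g_1$,
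through some $v_c$, or through some $a_i$ with $i\neq j$. In the first case it
stays in \eqref{c5}--\eqref{c8}, and in the second it ends in \eqref{c4}. In
the third it enters a clause \eqref{c3} with index $i$ through $\neg a_i$, and
it ends there or in a clause \eqref{c1} with index $i$. None of these clauses
contains $y_j$ or $\neg y_j$.
\end{proof}

\begin{lemma}\label{lem:short}
A Q($\Dres$)-consensus proof of $\HHH_n$ can be constructed in time polynomial
in~$n$.
\end{lemma}
\begin{proof}
Put $\gamma_j=\{g_1,\dots,g_j\}$, with $\gamma_0=\emptyset$. For a set $I$ of
existential variables other than $e$-variables, let $\langle I\rangle$ be the
following term. It contains the variables of $I$ positively. It contains all
remaining existential variables, other than $e$-variables, negatively, except
that it omits $d_{i,0}$ and $d_{i,1}$ whenever $g_{i+1}\in I$.

Each row of the table below describes a term. This term consists of the listed
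universal literals, the literals of $\langle I\rangle$, and all $e$-variables
in positive form, apart from the listed exceptions. Row~6 is used for
$(j,b)\in c$.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{clllll}
\hline
 & universal literals & exceptions & $I$ & literals kept & name\\
\hline
1 & $y_j^b,\ z_j^{1-b}$ & $\neg e_{j,1-b}$ & $\{a_j\}$ & none & $Y_{j,b}$\\
2 & $p_c$, all $z_j^{1-b}$ with $(j,b)\in c$ & none & $\{v_c\}$ & none & $V_c$\\
3 & $\neg q_j$ & $\neg e_{j,0},\ \neg e_{j,1}$ & $\{a_j\}$
  & $\neg e_{j,0},\ \neg e_{j,1}$ & $O_j$\\
4 & all $\neg t_c$ & none & $\gamma_{n+1}\cup\{h\}$ & $\gamma_{n+1}$ & $H$\\
5 & $t_c,\ \neg p_c$ & none & $\gamma_{n+1}\cup\{h_c\}$ & $\gamma_{n+1}$
  & $P_c$\\
6 & $t_c,\ y_j^b,\ s_{j,b}$ & omit $e_{j,1-b}$ & $\gamma_{n+1}\cup\{h_c\}$
  & $\gamma_{n+1}$ & $S_{c,j,b}$\\
7 & $q_j,\ y_j^b,\ \neg s_{j,1-b}$ & omit $e_{j,0},e_{j,1}$ & $\gamma_{n+1}$
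  & $\gamma_j$ & $M_{j,b}$\\
8 & $\neg s_{j,b}$ & omit $e_{j,1-b}$ & $\gamma_j\cup\{d_{j,b}\}$
  & $\gamma_j,\ d_{j,b},\ \neg d_{j,1-b}$ & $W_{j,b}$\\
\hline
\end{tabular}
\end{center}

We check that these terms are initial. A clause \eqref{c1} is met by its
$e$-variable unless that variable is an exception. In that case it is met by
$y_j^b$ (rows 1 and 6), by $\neg q_j$ (row 3), by $y_j^b$ or $\neg s_{j,1-b}$
(row 7), or by $\neg s_{j,b}$ (row 8).

In rows 1--3, the member of $I$ meets \eqref{c2}. The clauses of \eqref{c3} and
\eqref{c4} that contain its negation are met by the listed universal literals
and exceptions. All other clauses of \eqref{c3}--\eqref{c8} are met by negative
literals of $\langle I\rangle$.

In rows 4--8, $g_1$ meets \eqref{c2}, and negative literals of
$\langle I\rangle$ meet \eqref{c3} and \eqref{c4}. In rows 4--7, the set
$\gamma_{n+1}$ meets \eqref{c5} and \eqref{c6}, and one of $h$, $h_c$, $q_j$
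meets \eqref{c7}. A clause of \eqref{c8} is met by a listed universal literal
if its existential variable is in $I$, and by its existential literal
otherwise. In row 8, the clauses \eqref{c5} and \eqref{c6} with index $i$ are
met by $g_{i+1}$ if $i<j$, by one of $d_{j,b}$, $\neg s_{j,b}$,
$\neg d_{j,1-b}$ if $i=j$, and by their negative existential literal if $i>j$.
The clauses \eqref{c7} and \eqref{c8} are also met by their negative
existential literal.

From each of these terms we reduce all existential literals except those listed
as kept. This is allowed: the variable of each such literal is to the right of
all universal variables of the term, or else it is an $e$-variable or $g_1$ and
Lemma~\ref{lem:deps} applies. The last column names the resulting terms.

Fix $c$. Resolving $V_c$ with $Y_{j,1-b}$ on $z_j$, for each $(j,b)\in c$,
gives $\{p_c\}\cup\{y_j^{1-b}:(j,b)\in c\}$. We resolve this term with
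$S_{c,j,b}$ on $y_j$, for each $(j,b)\in c$, and then with $P_c$ on $p_c$. The
result is
\[
\gamma_{n+1}\cup\{t_c\}\cup\{s_{j,b}:(j,b)\in c\}.
\]
We resolve $H$ with all of these terms on the variables $t_c$, and reduce
$g_{n+1}$. This gives $R_n$, where
\[
R_j=\gamma_j\cup\{s_{i,0},s_{i,1}:i\leq j\}.
\]

For $j=n,\dots,1$ we derive $R_{j-1}$ from $R_j$. For each $b$, resolve $R_j$
with $W_{j,b}$ on $s_{j,b}$, then with $M_{j,b}$ on $s_{j,1-b}$, and then with
$O_j$ on $q_j$. We obtain
\[
R_{j-1}\cup\{y_j^b\}\cup
\{g_j,\ d_{j,b},\ \neg d_{j,1-b},\ \neg e_{j,0},\ \neg e_{j,1}\}.
\]
The variables $g_j$, $d_{j,0}$, and $d_{j,1}$ are to the right of all universal
variables of this term. By Lemma~\ref{lem:deps}, none of these universal
variables depends on $e_{j,0}$ or $e_{j,1}$. So the term reduces to
$R_{j-1}\cup\{y_j^b\}$. Resolving the two versions on $y_j$ yields $R_{j-1}$.

The term $R_0$ is empty, no step merges a variable, and the number of steps is
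polynomial in $n$.
\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{thm:extract}
The following statements hold both for Q($\Dres$)-consensus and for
LDQ($\Dres$)-consensus.
\begin{enumerate}
\item The system admits polynomial-time strategy extraction if and only if
  $\PP=\NP$.
\item There is a polynomial $f$ such that every formula of size at most $m$
  with a proof of size at most $m$ has a model given by circuits of size at
  most $f(m)$, if and only if $\NP\subseteq\Ppoly$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\PP=\NP$, then $\Sigma^P_2=\PP$. If $\NP\subseteq\Ppoly$, then
$\Sigma^P_2\subseteq\Ppoly$. So the ``if'' directions follow from
Proposition~\ref{prop:upper}. Conversely, by Lemma~\ref{lem:short}, we can
construct $\HHH_n$ and a proof of it in either system in polynomial time. Take
the circuit for $g_1$ in any model and set all inputs $y_j$ and $q_j$ to $0$.
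By Lemma~\ref{lem:models}, it decides the satisfiability of 3CNF formulas on
$n$ variables.
\end{proof}

\begin{corollary}
Let $\mathcal{S}$ be a proof system for true QCNF formulas that admits
polynomial-time strategy extraction. Unless $\PP=\NP$, Q($\Dres$)-consensus
proofs cannot be translated into $\mathcal{S}$ in polynomial time. Unless
$\NP\subseteq\Ppoly$, the formulas $\HHH_n$ do not have polynomial-size proofs
in $\mathcal{S}$.
\end{corollary}

This applies to QRAT proofs of true formulas, from which circuits for a model
can be extracted in polynomial time~\cite{HSB14}.

\section{Less General Dependency Schemes}

Theorem~\ref{thm:extract} raises the question of how much of $\Dres$ has to be
given up to make extraction efficient. We show that it is enough to pass to
$\Dcon$. The reason is that linked subsets can then be replaced by connected
components, of which there are few. The \emph{components} of a position are the
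connected components of the graph on its clauses in which two clauses are
adjacent if they share an existential variable.

\begin{lemma}\label{lem:comp}
Let $G$ be a position of $\FFF$ with next variable $x$, and suppose that we are
given a $\Dcon_\FFF$-proof of length at most $N$ for each component of $G$. In
polynomial time, one can compute such proofs for all components of $G[x=b]$.
This holds for both values of $b$ if $x$ is universal, and for some value of
$b$, which is computed as well, if $x$ is existential.
\end{lemma}
\begin{proof}
Fix a lift of each component of $G[x=0]$ and of $G[x=1]$. Each lift is
connected, so it lies in a single component of $G$ and inherits a proof. If $x$
is universal, we apply Lemma~\ref{lem:restrict} to these proofs.

Let $x$ be existential. Let $K_b$ be the union of those components of $G[x=b]$
whose lift has a clause containing $x^{1-b}$. Every other component is equal to
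its lift and already has a proof. So we are done if $x$ does not occur in $G$.
Otherwise, let $K$ be the component of $G$ in which $x$ occurs. Then
$K_b\subseteq K[x=b]$. If a universal literal $w$ occurs in $K_b$, then in the
matrix of $\FFF$ some clause containing $x^{1-b}$ is $X_x$-connected to some
clause containing $w$. Hence the hypothesis of Lemma~\ref{lem:split} holds for
$D=\Dcon_\FFF$. The lemma yields a value $b$ and a proof of $K_b$, which is a
proof of each component of $K_b$.
\end{proof}

\begin{theorem}\label{thm:con}
LDQ($\Dcon$)-consensus, and hence LDQ($\Dstd$)-consensus, admits
polynomial-time strategy extraction.
\end{theorem}
\begin{proof}
The given proof is a proof of each component of the matrix. We play according
to Lemma~\ref{lem:comp}. The number of proofs we store is at most the number of
clauses, and their lengths do not grow, so each move takes polynomial time.
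Since $\{\emptyset\}$ has no proof, the empty clause never appears.
\end{proof}

This gain has a price, which we can establish without complexity assumptions.
We use a theorem of G\"o\"os, Kamath, Robere, and Sokolov~\cite{GKRS19}.
Consider the monotone function that has one input bit for each equation
$x_i\oplus x_j\oplus x_k=b$ on $n$ variables, and that is $1$ if and only if
the selected equations are unsatisfiable. Their theorem states that monotone
circuits for this function have size $2^{n^{\Omega(1)}}$.

Let $G^*$ be the position of $\HHH_n$ reached by setting all $e_{j,b}$ to $1$.
The next proof is the usual monotone interpolation
argument~\cite{Kra97,Pud97,BCMS17}.

\begin{lemma}\label{lem:lower}
If $D\supseteq\Dres_{\HHH_n}$, then every $D$-proof of $G^*$ has length
$2^{n^{\Omega(1)}}$.
\end{lemma}
\begin{proof}
Take a $D$-proof of length $N$. By Lemma~\ref{lem:restrict}, we may restrict it
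by $q_j=0$ for all $j$. To each term $T$ of the restricted proof we assign a
gate $f_T$ of a monotone circuit with inputs $p_c$. If $T$ is initial, then
$f_T$ is the constant $0$ if $g_1\in T$, and the constant $1$ otherwise. If $T$
is obtained by reduction, it gets the gate of its premise. If $T$ is the
resolvent of $T_1\ni u$ and $T_2\ni\neg u$, we put
\[
f_T=\begin{cases}
(u\wedge f_{T_1})\vee f_{T_2} & \text{if $u$ is a $p$-variable,}\\
f_{T_1}\wedge f_{T_2} & \text{if $u$ is a $z$-variable,}\\
f_{T_1}\vee f_{T_2} & \text{otherwise.}
\end{cases}
\]
We claim that the following holds for every $\rho$. If $f_T(\rho)=1$ and $\rho$
satisfies the positive $p$-literals of $T$, then a subset of $T$ whose literals
all occur in $A[\rho]$ can be derived from $A[\rho]$. If $f_T(\rho)=0$ and
$\rho$ satisfies the negative $p$-literals of $T$, then the same is true with
$B[\rho]$ in place of $A[\rho]$.

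We argue by induction. An initial term meets all clauses of $A$ if it does not
contain $g_1$, and all clauses of $B$ if it does. The claim follows for such
terms, because $p$-variables occur only positively in $A$ and only negatively
in $B$. Reductions are replayed.

Consider a resolution step on a variable $u$ that is not a $p$-variable. If
both premises have the value $f_T(\rho)$, we replay the step. Otherwise, we
reuse the subset obtained for the premise that has this value. It has no
literal of $u$, because $z$-variables do not occur in $B$, and the other
variables in question do not occur in $A$.

Finally, let $u=p_c$. We reuse the subset obtained for one premise, which has
no $p$-literals. If $f_T(\rho)=1$, we use $T_2$ if $f_{T_2}(\rho)=1$. Otherwise
$\rho(u)=f_{T_1}(\rho)=1$, and we use $T_1$. If $f_T(\rho)=0$, we use $T_1$ if
$f_{T_1}(\rho)=0$. Otherwise $\rho(u)=f_{T_2}(\rho)=0$, and we use $T_2$. In
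each case the induction hypothesis applies to the chosen premise. This proves
the claim.

So $A[\rho]$ has a $D$-proof if $f_\emptyset(\rho)=1$, and $B[\rho]$ has one
otherwise. Resolution paths in these formulas yield resolution paths in
$\HHH_n$, so $D$ contains their resolution-path dependencies. By
Theorem~\ref{thm:sound} and Lemma~\ref{lem:models}, we have
$f_\emptyset(\rho)=1$ if and only if $\Gamma_\rho$ is unsatisfiable.

Each equation $x_i\oplus x_j\oplus x_k=b$ is a conjunction of at most four
clauses of $\CCC_n$. Replace each input $p_c$ by the disjunction of the bits of
the equations that use $c$. The result is a monotone circuit of size
$\mathcal{O}(N+n^3)$ for the function of~\cite{GKRS19}.
\end{proof}

The position $G^*$ is forced. So with $\Dres$, no strategy can maintain a
single short proof of the current position. For $\Dcon$ we obtain the following
separation.

\begin{theorem}\label{thm:sep}
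The formulas $\HHH_n$ have Q($\Dres$)-consensus proofs of polynomial length,
but their LDQ($\Dcon$)- and LDQ($\Dstd$)-consensus proofs have length
$2^{n^{\Omega(1)}}$.
\end{theorem}
\begin{proof}
The upper bound is Lemma~\ref{lem:short}. For the lower bound it suffices to
consider an LDQ($\Dcon$)-consensus proof, say of length $N$. The strategy of
Theorem~\ref{thm:con} is winning, so by Lemma~\ref{lem:models} it leads to
$G^*$. This position has a single component. By Lemma~\ref{lem:comp}, it has a
$\Dcon_{\HHH_n}$-proof of length at most $N$. Now apply Lemma~\ref{lem:lower}.
\end{proof}

\section{Conclusion}

We have proved that long-distance consensus is sound for resolution-path
dependencies. Unlike their counterparts for false formulas, these proofs admit
polynomial-time strategy extraction only if $\PP=\NP$. A solver that has to
output Skolem circuits can use the connectivity scheme instead, but may then
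need exponentially longer proofs.

Some questions remain. Extraction is NP-hard and can be done with a
$\Sigma^P_2$ oracle, and we do not know its exact complexity. The formulas
$\HHH_n$ have an unbounded number of quantifier alternations, so extraction may
be easier when this number is fixed. Finally, our lower bound concerns
arbitrary proofs. It would be useful to know whether it also holds for the
proofs that a solver generates under a given decision and learning policy.

\end{document}
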